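\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\fr}{{\rm frac}}
\newcommand{\dv}{{\rm div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Wall's conjecture in arbitrary characteristic]{Wall's conjecture on two-dimensional rings of invariants in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the two-dimensional quotients $V\git G$ of linear representations of reductive groups. Wall conjectured that, over $\C$, such a surface is the quotient of a plane by a finite group, and this was proved by Gurjar and by Kumar. We settle the corresponding problem in characteristic $p>0$. Our main result shows that the conjecture always holds up to a finite purely inseparable morphism. This morphism cannot be dispensed with: for every $p$, there are two-dimensional quotients whose singularity is not even rational. When the identity component of $G$ is semisimple, $V\git G$ is itself the quotient of a plane by a finite linearly reductive group scheme, and when $G$ is connected and semisimple it is a plane. This extends work of Kempf, and of Liedtke, Martin and Matsumoto.
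\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, let $G$ be a linear algebraic group over $k$, and let $V$ be a finite-dimensional $G$-module. The ring of invariants $R=k[V]^G$ is graded, and the {\bf null cone} of $V$ is the set of common zeros of its homogeneous elements of positive degree. Call a $k$-algebra {\bf tame} if it is isomorphic to $k[x,y]^{\Gamma}$ for a finite linearly reductive subgroup scheme $\Gamma\subset GL_2$. When $p=0$, this just means that $\Gamma$ is a finite subgroup.

Our subject is the structure of $R$ when its dimension is two. For $k=\C$ this is well understood. Kempf \cite{Kempf.80} proved Popov's conjecture that $R$ is a polynomial ring when $G$ is connected and semisimple. Wall \cite{Wall.87} conjectured that $R$ is tame whenever $G$ is reductive, and this was proved by Gurjar \cite{Gurjar.91} and by Kumar \cite{Kumar.93}. Gurjar, Koras and Russell \cite{GKR.08} extended the result to non-linear actions on $\C^n$. The theory over $\C$ draws on the topology of the quotient and on the rationality of its singularities, and these tools do not carry over to positive characteristic.

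For $p>0$, the strongest form of Wall's conjecture known to us is the following theorem of Liedtke, Martin and Matsumoto.

\begin{theorem}\label{LMM} {\rm (\cite{LMM.25})}
Assume that $p>0$. Let $G$ be an affine group scheme acting linearly on $V$, with a normal connected reductive subgroup $G_1$ such that $G/G_1$ is linearly reductive. Assume that the action of $G_1$ satisfies the good filtration condition of Hashimoto \cite{Hashimoto.01}. If $\dim k[V]^G=2$, then the completion of $k[V]^G$ at the origin is the completion of a tame ring.
\end{theorem}

Our main result places no condition on the representation. Here $R^{(q)}$ denotes the $q$-th Veronese subring of $R$.

\begin{theorem}\label{main}
Let $G$ be a reductive group, not necessarily connected, and let $V$ be a $G$-module such that $R=k[V]^G$ has dimension two.
\begin{itemize}
\item[{\bf (a)}] $R^{(q)}$ is tame for some power $q$ of $p$.
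\item[{\bf (b)}] There exist a finite subgroup $\Gamma\subset GL_2(k)$, of order not divisible by $p$, and a finite purely inseparable morphism $\A^2/\Gamma\to V\git G$. In particular, these two surfaces are universally homeomorphic.
\end{itemize}
\end{theorem}

Inseparability can only be caused by divisors in the null cone. In their absence, $G$ need not even be reductive.

\begin{theorem}\label{small}
Let $G$ be a linear algebraic group and $V$ a $G$-module such that $R=k[V]^G$ has transcendence degree two.
\begin{itemize}
\item[{\bf (a)}] If the null cone has codimension at least two, then $R$ is tame. If, in addition, $G$ is connected, then $R$ is toric.
\item[{\bf (b)}] If $G^{\circ}$ has no non-trivial character, then $R$ is tame.
\item[{\bf (c)}] If $G$ is connected and has no non-trivial character, then $R\cong k^{[2]}$.
\end{itemize}
\end{theorem}

Part (c) shows that Kempf's theorem is valid in every characteristic. By contrast, Wall's conjecture in its original form fails in every positive characteristic.

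\begin{theorem}\label{counter}
Assume that $p>0$, and let $q$ be a power of $p$.
\begin{itemize}
\item[{\bf (a)}] If $q\ge 4$, then $SL_2\times\G_m^3$ has a module of dimension $8$ whose ring of invariants $R$ is of dimension two and has a non-rational singularity. The ring $R^{(q')}$ is not tame for any power $q'$ of $p$ with $1\le q'\le q/4$.
\item[{\bf (b)}] If $p\ge 5$, then $SL_2\times\G_m$ has a module of dimension $6$ whose ring of invariants is isomorphic to:
\[
k[x,y,z]/(x^2+y^3+z^q)
\]
When $q\ge 7$, this ring is not tame and its singularity is not rational.
\end{itemize}
\end{theorem}

So the good filtration condition cannot be removed from {\it Theorem\,\ref{LMM}}, and the power $q$ in {\it Theorem\,\ref{main}} cannot be bounded in terms of $p$, $G$ and $\dim V$. By {\it Theorem\,\ref{small}(b)}, the non-tame rings above are also not of the form $k[x,y]^{\Gamma}$ for a finite group $\Gamma\subset GL_2(k)$ whose order is divisible by $p$.

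The central step is {\it Theorem\,\ref{plane}}, which shows that every quotient $V\git G$ of dimension at least two, with $G$ reductive, receives a finite homogeneous morphism from $\A^2$. When the null cone contains a divisor, no linear plane in $V$ will serve. We make the equations of these divisors constant by passing to a fiber of an open instability stratum for a suitable subgroup of $G\times\G_m$. {\it Section\,\ref{graded}} contains the facts about graded surfaces which are needed to exploit this morphism. {\it Theorem\,\ref{main}} and {\it Theorem\,\ref{small}} are proved in {\it Section\,\ref{proofs}}, and {\it Theorem\,\ref{counter}} in {\it Section\,\ref{twists}}. For $p=0$, the argument is a purely algebraic proof of the theorem of Gurjar and Kumar.

In \cite{Kempf.78}, Kempf attached a class of optimal cocharacters to each unstable point, and our proof depends on his theorem. The resulting strata were studied by Hesselink \cite{Hesselink.79}, Kirwan \cite{Kirwan.84}, Ness \cite{Ness.84}, and Ramanan and Ramanathan \cite{RR.84}. The variant in which instability is measured by a character is treated over $\C$ by Hoskins \cite{Hoskins.14}. {\it Proposition\,\ref{stratum}} belongs to this theory, and we include its proof because we need that variant in all characteristics.

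The use of the Riemann--Hurwitz formula to limit the multiple members of a pencil is classical, going back to Halphen's study of the equation $f^a+g^b+h^c=0$. Over $\C$, Miyanishi \cite{Miyanishi.86} and Gurjar and Shastri \cite{GS.85} showed, with no grading assumed, that a normal finite image of $\A^2$ is a quotient of $\A^2$ by a finite group.

\medskip

\noindent{\bf Preliminaries.} Algebraic groups are smooth unless they are called group schemes, and $G^{\circ}$ is the identity component of $G$. When $p=0$, the phrase ``power of $p$'' means $1$, and no positive integer is divisible by $p$. The polynomial ring in $n$ variables is $k^{[n]}$, and $\fr(R)$ is the field of fractions of a domain $R$. A function $h\in k(V)$ is a {\bf semi-invariant of weight} $\chi$ if $h(gv)=\chi(g)h(v)$ for all $g\in G$. Characters and cocharacters are written additively.

Since $R=k[V]^G$ equals $k[V]\cap\fr(R)$, it is a normal domain. It is finitely generated when $G$ is reductive, by the theorems of Nagata and Haboush \cite{Haboush.75,Nagata.65}. It is also finitely generated when its transcendence degree is two, by the Zariski Finiteness Theorem; see \cite{Nagata.65}. We write $R_+=\bigoplus_{n>0}R_n$ and $R^{(q)}=\bigoplus_{n\ge0}R_{qn}$. In forming $R^{(q)}$, and in applying {\it Section\,\ref{graded}}, the degrees which occur in $R$ are first divided by their greatest common divisor.

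%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normal Graded Rings of Dimension Two}\label{graded}

\subsection{Demazure Divisors}
In this section, $R=\bigoplus_{n\ge0}R_n$ is a normal affine domain of dimension two, where $R_0=k$ and the degrees occurring in $R$ generate $\Z$. The curve $C={\rm Proj}(R)$ is smooth and projective. Choose a homogeneous $T\in\fr(R)$ of degree one. Demazure \cite{Demazure.88} showed that there is a $\Q$-divisor $D$ of positive degree on $C$ such that:
\[
R=R(C,D):=\bigoplus_{n\ge0}H^0(C,\lfloor nD\rfloor)\,T^n
\]
Changing $T$ changes $D$ by a principal divisor, and $R^{(q)}\cong R(C,qD)$.

\begin{definition}{\rm
A point $P\in C$ is {\bf special} for $D$ if its coefficient in $D$ is not an integer. The {\bf order} of $P$ is the denominator of this coefficient in lowest terms. $D$ is {\bf spherical} if $C\cong\PP^1$ and one of the following holds.
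\begin{enumerate}
\item $D$ has at most two special points.
\item $D$ has exactly three special points, whose orders $e_1,e_2,e_3$ are not divisible by $p$ and satisfy $e_1^{-1}+e_2^{-1}+e_3^{-1}>1$.
\end{enumerate}}
\end{definition}

In case (2), the orders are $(2,2,e)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The corresponding dihedral, tetrahedral, octahedral or icosahedral group $\Gamma_0$ has order $2e$, $12$, $24$ or $60$, and this is not divisible by $p$. Therefore $\Gamma_0$ embeds in $PGL_2(k)$; see \cite{Beauville.10}. As over $\C$, the quotient map is a tamely ramified Galois cover $\pi:\PP^1\to C$ with three branch points, of indices $e_1,e_2,e_3$. We may take these to be the special points of $D$. We call $\pi$ the {\bf polyhedral cover} for $D$.

\subsection{Tame Rings}

\begin{proposition}\label{spherical}
Assume that $D$ is spherical.
\begin{itemize}
\item[{\bf (a)}] $R$ is tame.
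\item[{\bf (b)}] If $D$ has at most two special points, then $R$ is toric. If, in addition, $R$ is a UFD, then $R\cong k^{[2]}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that there are at most two special points. Choose a coordinate $\zeta$ on $C$, and choose $T$, so that $D$ is supported on $\{0,\infty\}$. Then $R$ is spanned by the monomials $\zeta^aT^n$ with $(a,n)$ in a strictly convex rational cone. So $R\cong k[x,y]^{\mu_m}$, where $\mu_m$ acts diagonally with weights prime to $m$, and the class group of $R$ is $\Z/m\Z$. This gives part (b), as well as part (a) in this case.

Suppose that there are three special points, and let $\pi$ be the polyhedral cover. The divisor $\pi^*D$ is integral and $\Gamma_0$-invariant, say of degree $m>0$. Letting $\Gamma_0$ fix $T$, we have:
\[
R=R(\PP^1,\pi^*D)^{\Gamma_0}\quad{\rm and}\quad R(\PP^1,\pi^*D)\cong k[x,y]^{\mu_m}
\]
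where $\mu_m$ now acts by scalars. A graded automorphism of $k[x,y]^{\mu_m}$ is determined, up to a scalar, by the automorphism of $\PP^1$ which it induces. It therefore comes from $GL_2(k)$. So $\Gamma_0$ acts as a subgroup of $GL_2/\mu_m$. Let $\Gamma$ be its scheme-theoretic preimage in $GL_2$. Then $R\cong k[x,y]^{\Gamma}$, and $\Gamma$ is linearly reductive, being an extension of $\Gamma_0$ by $\mu_m$.
\end{proof}

The following standard criterion is used in {\it Section\,\ref{twists}}. Recall from \cite{Watanabe.81} that the part of degree $n$ of the local cohomology module $H^2_{R_+}(R)$ is $H^1(C,\lfloor nD\rfloor)$.

\begin{lemma}\label{not-tame}
Assume that $p>0$ and that $H^2_{R_+}(R)$ is nonzero in some positive degree. Then $R$ is not tame, even after completion at $R_+$, and its singularity is not rational.
\end{lemma}

\begin{proof}
A tame ring is a direct summand of $k[x,y]$. So its Frobenius endomorphism splits, and acts injectively on local cohomology. But Frobenius multiplies degrees in $H^2_{R_+}(R)$ by $p$, and this module vanishes in large degrees. This gives the first statement.

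The normal surface $X={\rm Spec}_C\bigoplus_{n\ge0}\mathcal{O}_C(\lfloor nD\rfloor)$ is proper and birational over ${\rm Spec}(R)$, and $H^1(X,\mathcal{O}_X)\ne0$ by hypothesis. This group embeds in $H^1(\tilde X,\mathcal{O}_{\tilde X})$ for any resolution $\tilde X$ of $X$, which gives the second statement.
\end{proof}

\subsection{Embeddings in Polynomial Rings}

\begin{lemma}\label{integral}
Let $S=k^{[m]}$ with the standard grading. Let $\varphi:R\to S$ be an injective homomorphism such that, for some $c\ge1$, $\varphi(R_n)\subset S_{cn}$ for all $n$. Assume that the zero set $N$ of $\varphi(R_+)$ has codimension at least two in $\A^m$, and let
\[
\psi:\Omega=\PP^{m-1}\setminus\PP(N)\to C
\]
be the induced dominant morphism. Then $C\cong\PP^1$, and $\psi^*D$ is an integral divisor.
\end{lemma}

\begin{proof}
L\"uroth's Theorem gives $C\cong\PP^1$. Choose $n>0$ so that $nD$ is integral and free of base points, and so that $R_n$ generates an $R_+$-primary ideal. For nonzero $h\in H^0(C,nD)$, we have on $\Omega$:
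\[
\dv\,\varphi(hT^n)=\psi^*(\dv\,h+nD)+n\,(\dv\,\varphi(T)-\psi^*D)
\]
Fix a prime divisor $E$ of $\Omega$. As $h$ varies, the least coefficient of $E$ in $\dv\,\varphi(hT^n)$ is zero, and so is the least coefficient of $E$ in $\psi^*(\dv\,h+nD)$. Therefore, $\psi^*D=\dv\,\varphi(T)$.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $\psi:\PP^1\to C$ be a non-constant morphism of inseparable degree $q$ such that $\psi^*D$ is integral. Then $qD$ is spherical.
\end{lemma}

\begin{proof}
Write $\psi=\psi_0\circ\Phi$, where $\psi_0$ is separable and $\Phi(s:t)=(s^q:t^q)$. Since $\Phi$ is bijective and has ramification index $q$ at every point, $\psi_0^*(qD)$ is integral. So we may assume that $q=1$.

Let $d=\deg\psi$, and let $P_1,\dots,P_r$ be the special points, of orders $e_1,\dots,e_r$. Every ramification index over $P_i$ is a multiple of $e_i$. At a point of index $e$, the different has multiplicity at least $e-1$, and at least $e$ if $p$ divides $e$. Set $\delta_i=1$ if $p$ divides $e_i$, and $\delta_i=1-e_i^{-1}$ otherwise. The Riemann--Hurwitz formula gives $C\cong\PP^1$ and:
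\[
d(\delta_1+\cdots+\delta_r)\le 2d-2\implies\delta_1+\cdots+\delta_r<2
\]
Since $\delta_i\ge\frac12$ for each $i$, it follows that $r\le3$. If $r=3$, then no $\delta_i$ equals $1$. So no $e_i$ is divisible by $p$, and $\sum e_i^{-1}>1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Null Cones and Optimal Cocharacters}\label{null}

In {\it Sections 3.1} and {\it 3.2}, $G$ is connected and reductive, and $R=k[V]^G$ has dimension at least two. Degrees in $R$ are those inherited from $k[V]$.

\subsection{Divisors in the Null Cone}
Let $\hat G=G\times\G_m$, where $\G_m$ acts on $V$ by scalars, and let $\theta:\hat G\to\G_m$ be the projection. Then $R_n$ is the space of polynomial $\hat G$-semi-invariants of weight $n\theta$.

Let $N$ be the null cone. Let $f_1,\dots,f_r$ be irreducible equations for its components of codimension one, where $r=0$ is allowed, and let $f=f_1\cdots f_r$. Since $\hat G$ is connected, it preserves each component of $N$. So $f_i$ is a $\hat G$-semi-invariant, say of weight $\chi_i$. Define:
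\[
H=\bigl(\ker\chi_1\cap\cdots\cap\ker\chi_r\bigr)^{\circ}_{\rm red}\subset\hat G
\]
This group has the following properties.
\begin{enumerate}
\item $H$ contains the derived group of $\hat G$. In particular, it is normal in $\hat G$ and reductive.
\item $f$ is $H$-invariant.
\item A character of $\hat G$ which is trivial on $H$ has a positive multiple in $\Z\chi_1+\cdots+\Z\chi_r$.
\end{enumerate}

\begin{lemma}\label{negative}
In this situation:
\begin{itemize}
\item[{\bf (a)}] $k[V][f^{-1}]^G=R$.
\item[{\bf (b)}] If $n>0$, then $k[V]$ contains no nonzero $H$-semi-invariant of weight $-n\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a\in k[V][f^{-1}]^G$, and choose $m$ with $f^ma\in k[V]$. Every $h\in R_+$ is divisible by $f$, so $h^ma\in R$. Thus, $a$ is a regular function on the complement of the origin in ${\rm Spec}(R)$. Since $R$ is normal of dimension at least two, $a\in R$. This gives part (a).

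For part (b), the space of such semi-invariants is $\hat G$-stable, and the derived group of $\hat G$ acts trivially on it. If this space is nonzero, it therefore contains a nonzero $\hat G$-semi-invariant $h$, of some weight $\chi$. The character $\chi+n\theta$ is trivial on $H$, so $m(\chi+n\theta)=\sum c_i\chi_i$ for integers $m>0$ and $c_i$. Then
\[
h^mf_1^{-c_1}\cdots f_r^{-c_r}\in k[V][f^{-1}]
\]
has weight $-mn\theta$. In other words, it is $G$-invariant and homogeneous of negative degree, contradicting part (a).
\end{proof}

\subsection{The Open Stratum}
Given a cocharacter $\lambda$ of $H$, let $V^{\lambda}_0$ be its space of fixed vectors, let $V^{\lambda}_+$ be the sum of its positive weight spaces, and let $V^{\lambda}_{\ge0}=V_0^{\lambda}\oplus V_+^{\lambda}$. The last of these is stable under the parabolic subgroup:
\[
P(\lambda)=\{h\in H\,|\,\textstyle\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}\ \text{exists}\}
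\]
Since $H/P(\lambda)$ is complete, $H\cdot V^{\lambda}_{\ge0}$ is closed in $V$.

Fix a length function $\|\cdot\|$ on the cocharacters of $H$. This means that $\|\cdot\|$ is invariant under conjugation, and that its square is a positive definite integral quadratic form on the cocharacters of each maximal torus. For $\lambda\ne0$ and $v\in V$, define:
\[
\mu(\lambda)=\frac{\langle\theta,\lambda\rangle}{\|\lambda\|}\quad{\rm and}\quad M(v)=\sup\{\mu(\lambda)\,|\,\lambda\ne0,\ v\in V^{\lambda}_{\ge0}\}
\]
An indivisible cocharacter $\lambda$ is {\bf optimal} for $v$ if $v\in V^{\lambda}_{\ge0}$ and $\mu(\lambda)=M(v)$.

\begin{lemma}\label{kempf}
Let $v\in V$.
\begin{itemize}
\item[{\bf (a)}] $M(v)>0$, and $v$ has an optimal cocharacter.
\item[{\bf (b)}] All cocharacters $\lambda$ which are optimal for $v$ have the same parabolic subgroup $P(v):=P(\lambda)$.
\item[{\bf (c)}] Each maximal torus of $P(v)$ contains exactly one cocharacter which is optimal for $v$.
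\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ act on $X=V\times\A^1$ by $h(v,c)=(hv,\theta(h)c)$, and let $X_0=V\times\{0\}$. By {\it Lemma\,\ref{negative}(b)}, $k[X]^H=k[V]^H$. So an invariant which vanishes on $X_0$ is zero. Since the invariants of a reductive group separate disjoint closed stable sets, the orbit closure of $(v,1)$ meets $X_0$.

The limit of $\lambda(t)(v,1)$ as $t\to0$ exists if and only if $v\in V^{\lambda}_{\ge0}$ and $\langle\theta,\lambda\rangle\ge0$. In this case, the order of contact of this curve with $X_0$ is $\langle\theta,\lambda\rangle$. Statements (a)--(c) are now the conclusions of Kempf's theorem (\cite{Kempf.78}, Theorem 3.4) for the point $(v,1)$ and the closed subscheme $X_0\subset X$.
\end{proof}

It is clear from the definitions that $M(hv)=M(v)$ and $P(hv)=hP(v)h^{-1}$ for $h\in H$.

\begin{proposition}\label{stratum}
There exist a cocharacter $\lambda$ of $H$ and a non-empty open set $Z\subset V_0^{\lambda}$ such that, if $Y=Z+V_+^{\lambda}$, then:
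\begin{itemize}
\item[{\bf (a)}] $\langle\theta,\lambda\rangle>0$ and $H\cdot V^{\lambda}_{\ge0}=V$.
\item[{\bf (b)}] For every closed $H$-stable set $N'\subset V$, ${\rm codim}_Y(N'\cap Y)\ge{\rm codim}_VN'$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a maximal torus $S\subset H$. Suppose that the cocharacters $\lambda,\lambda'$ of $S$ are optimal for $v,v'$, respectively, and that the same weights of $S$ occur in $v$ and in $v'$. Then $v\in V^{\lambda'}_{\ge0}$ and $v'\in V^{\lambda}_{\ge0}$, so $\mu(\lambda)=\mu(\lambda')$. By {\it Lemma\,\ref{kempf}(c)}, $\lambda=\lambda'$. Therefore, up to conjugation, only finitely many cocharacters $\lambda_1,\dots,\lambda_s$ are optimal for some vector.

It follows that $M$ takes finitely many values, and that each set
\[
\{v\in V\,|\,M(v)\ge c\}=\bigcup_{\mu(\lambda_i)\ge c}H\cdot V^{\lambda_i}_{\ge0}
\]
is closed. Let $M_0$ be the least value of $M$. Then $U=\{v\,|\,M(v)=M_0\}$ is non-empty, open and $H$-stable. It is covered by the closed sets $H\cdot V^{\lambda_i}_{\ge0}$ with $\mu(\lambda_i)=M_0$, so one of these equals $V$. Let $\lambda$ be the corresponding cocharacter. Then part (a) holds.

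Set $P=P(\lambda)$ and $Y=U\cap V^{\lambda}_{\ge0}$. The set $Y$ is $P$-stable, $H\cdot Y=U$, and $\lambda$ is optimal for every point of $Y$. If $h\in H$ and both $y$ and $hy$ belong to $Y$, then:
\[
hPh^{-1}=P(hy)=P\implies h\in P
\]
So every fiber of the surjection $H\times Y\to U$ has dimension equal to $\dim P$. If $N'$ is closed and $H$-stable, and meets $U$, this gives:
\[
\dim(N'\cap U)=\dim(H/P)+\dim(N'\cap Y)
\]
Comparing with the case $N'=V$ gives the inequality in part (b).

We still have to show that $Y=Z+V_+^{\lambda}$, where $Z=U\cap V_0^{\lambda}$. Let $z\in V_0^{\lambda}$ and $w\in V_+^{\lambda}$. Since $z$ is in the orbit closure of $z+w$, and $U$ is open and stable, $z\in U$ implies $z+w\in U$.

Conversely, assume that $z+w\in U$. The group $\lambda(\G_m)$ fixes $z$. So it normalizes the parabolic subgroup $P(z)$, and is therefore contained in a maximal torus $S'$ of $P(z)$. Let $\nu$ be the cocharacter of $S'$ which is optimal for $z$. On the weights of $S'$ occurring in $z$, $\lambda$ is zero and $\nu$ is non-negative. On those occurring in $w$, $\lambda$ is positive. Hence $z+w\in V^{n\lambda+\nu}_{\ge0}$ for $n\gg0$, and:
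\[
nM_0\|\lambda\|+\langle\theta,\nu\rangle=\langle\theta,n\lambda+\nu\rangle\le M_0\|n\lambda+\nu\|\le nM_0\|\lambda\|+M_0\|\nu\|
\]
Therefore, $M(z)=\mu(\nu)\le M_0$, and $z\in U$.
\end{proof}

\subsection{Finite Morphisms from the Plane}

\begin{theorem}\label{plane}
Let $G$ be a reductive group and $V$ a $G$-module such that $R=k[V]^G$ has dimension at least two. There exist an integer $c\ge1$ and a homomorphism $\varphi:R\to k[s,t]$ of $k$-algebras such that $\varphi(R_n)\subset k[s,t]_{cn}$ for all $n$, and the origin is the only common zero of $\varphi(R_+)$. In particular, $k[s,t]$ is finite over $\varphi(R)$.
\end{theorem}

\begin{proof}
Since $k[V]^{G^{\circ}}$ is integral over $R$, the groups $G$ and $G^{\circ}$ have the same null cone $N$, and we may assume that $G$ is connected. Let $f$, $H$, $\lambda$, $Z$ and $Y$ be as above, and set $W=V_+^{\lambda}$ and $c=\langle\theta,\lambda\rangle$. Write $N=\{f=0\}\cup N'$, where $N'$ is the union of the components of codimension at least two.

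Since $f$ is $H$-invariant, $f(z+w)=f(z)$ for all $z\in V_0^{\lambda}$ and $w\in W$. Since $H\cdot V^{\lambda}_{\ge0}=V$, it follows that $f$ does not vanish identically on $Z$. By {\it Proposition\,\ref{stratum}(b)}, $N'\cap Y$ has codimension at least two in $Y\cong Z\times W$. Therefore, we can choose $z\in Z$ so that $f(z)\ne0$ and the closed set
\[
N_z=\{w\in W\,|\,z+w\in N\}
\]
has codimension at least two in $W$. For $h\in R_n$ and $\tau\in k^*$ we have:
\begin{equation}\label{homog}
h(z+\lambda(\tau)w)=h\bigl(\lambda(\tau)(z+w)\bigr)=\tau^{cn}h(z+w)
\end{equation}
In particular, $N_z$ is stable under $\lambda(\G_m)$.

Choose a basis of $W$ consisting of weight vectors for $\lambda$, of weights $d_1,\dots,d_m>0$. Let $\mathcal{B}$ be the vector space of maps $\gamma=(\gamma_1,\dots,\gamma_m):\A^2\to W$ in which $\gamma_j$ is a binary form of degree $d_j$. Then $\gamma(\tau s,\tau t)=\lambda(\tau)\gamma(s,t)$. So for $(s,t)\ne(0,0)$, the condition $\gamma(s,t)\in N_z$ depends only on the point $(s:t)\in\PP^1$. Evaluation at $(s,t)$ is a surjective linear map $\mathcal{B}\to W$, so this condition has codimension at least two in $\mathcal{B}$. Since $\dim\PP^1=1$, some $\gamma\in\mathcal{B}$ maps $\A^2\setminus\{0\}$ into $W\setminus N_z$.

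Define $\varphi(h)=h(z+\gamma(s,t))$. By (\ref{homog}), $\varphi(R_n)\subset k[s,t]_{cn}$. By the choice of $\gamma$, $\varphi(R_+)$ has no common zero other than the origin. Finiteness follows from the graded Nakayama Lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings of Invariants of Dimension Two}\label{proofs}

\subsection{Reductive Groups}

\begin{proof}[Proof of Theorem\,\ref{main}]
Part (a). Write $R=R(C,D)$, and let $\varphi:R\to k[s,t]$ be given by {\it Theorem\,\ref{plane}}. Since $k[s,t]$ is finite over $\varphi(R)$ and $R$ is a domain of dimension two, $\varphi$ is injective. By {\it Lemma\,\ref{integral}}, it induces a non-constant morphism $\psi:\PP^1\to C$ for which $\psi^*D$ is integral. Let $q$ be the inseparable degree of $\psi$. By {\it Lemma\,\ref{hurwitz}}, $qD$ is spherical. By {\it Proposition\,\ref{spherical}}, $R^{(q)}\cong R(C,qD)$ is tame.

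Part (b). If $p=0$, this is part (a), so assume that $p>0$. Identify $R^{(q)}$ with $k[x,y]^{\Lambda}$, where $\Lambda\subset GL_2$ is finite and linearly reductive. We have $\Lambda=\Lambda^{\circ}\rtimes\Gamma$, where $\Lambda^{\circ}$ is infinitesimal and $\Gamma=\Lambda(k)$ has order prime to $p$. The action of $\Gamma$ on $k[x,y]$ extends uniquely to $B=k[x^{1/q},y^{1/q}]$, and the extension is linear in the new variables.

The $q$-th power of every element of $R$ belongs to $R^{(q)}$. So taking $q$-th roots extends the inclusion $R^{(q)}\subset k[x,y]$ to an inclusion $R\subset B^{\Gamma}$. Conversely, given $b\in B^{\Gamma}$ and $e\gg0$, the element $(b^q)^{p^e}$ is invariant under both $\Gamma$ and $\Lambda^{\circ}$, and therefore belongs to $R$. So $B^{\Gamma}$ is finite and purely inseparable over $R$.
\end{proof}

\subsection{Null Cones of Codimension at Least Two}

\begin{proof}[Proof of Theorem\,\ref{small}]
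The ring $R$ is normal and affine, so we can write $R=R(C,D)$. Let $N$ be the null cone.

Part (a). Apply {\it Lemma\,\ref{integral}} to the inclusion $R\subset k[V]$. We obtain a dominant morphism $\psi:\PP(V)\setminus\PP(N)\to C\cong\PP^1$ for which $\psi^*D$ is integral. Write $k(C)=k(\zeta)$, where $\zeta=a/b$ for homogeneous $a,b\in R$ of equal degree.

Suppose that $d\zeta=0$ on $\PP(V)$. Then $p>0$ and $\zeta=\eta^p$ for some $\eta\in k(\PP(V))$. Since $(\eta b)^p=ab^{p-1}\in R$, the function $\eta b$ is an invariant polynomial. But then $\eta\in k(C)=k(\zeta)$, which is absurd. So $d\zeta\ne0$.

A general line in $\PP(V)$ therefore avoids $\PP(N)$, and the restriction of $\psi$ to this line is non-constant and separable. By {\it Lemma\,\ref{hurwitz}}, $D$ is spherical. By {\it Proposition\,\ref{spherical}}, $R$ is tame.

Assume, in addition, that $G$ is connected. If $\eta\in k(V)$ is algebraic over $\fr(R)$, then $r\eta$ is integral over $R$ for some nonzero $r\in R$. So $r\eta$ is a polynomial with a finite $G$-orbit, which means that $r\eta\in R$. Consequently, $k(C)$ is algebraically closed in $k(\PP(V))$.

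Suppose that $D$ has three special points. Let $L\supset k(C)$ be the function field of the polyhedral cover, and let $L'$ be a compositum of $L$ and $k(\PP(V))$ over $k(C)$. Every prime divisor of $\PP(V)$ meets the domain of $\psi$. If it lies over a special point $P$, then its multiplicity in $\psi^*P$ is divisible by the order of $P$, which is the ramification index of $L$ at $P$. Since $L$ is tamely ramified, Abhyankar's Lemma shows that $L'$ is unramified over every prime divisor of $\PP(V)$. By purity of the branch locus and the simple connectedness of projective space (\cite{SGA1}, Expos\'es X and XI), $L'=k(\PP(V))$. This is a contradiction, since $L$ is a proper algebraic extension of $k(C)$. Therefore, $D$ has at most two special points, and $R$ is toric.

Part (b). It suffices to show that $N$ has no component of codimension one. Suppose that $f$ is an irreducible equation for such a component. Then $f$ is a semi-invariant of $G^{\circ}$, hence an invariant of $G^{\circ}$. The product $F$ of its translates under $G/G^{\circ}$ belongs to $R_+$, and the zero set of $F$ is contained in $N$. So each $h\in R_+$ has a power which is divisible by $F$ in $k[V]$, and therefore in $R$. This means that $R_+$ is the radical of a principal ideal, which is impossible since $\dim R=2$.

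Part (c). The irreducible factors in $k[V]$ of an invariant are semi-invariants, hence invariants. So $R$ is a UFD. By the proofs of parts (a) and (b), $D$ has at most two special points. {\it Proposition\,\ref{spherical}(b)} gives $R\cong k^{[2]}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples: Frobenius Twists}\label{twists}

In this section, $q$ is a power of $p$ and $E=k^2$ is the standard module for $SL_2$. Let $E^{[q]}$ be the module $k^2$ on which a matrix acts after its entries are raised to the power $q$. Raising coordinates to the power $q$ gives an equivariant morphism $E\to E^{[q]}$, denoted $v\mapsto v^{[q]}$. In each of our two constructions, the invariants of $SL_2$ form a trinomial hypersurface, and a torus is then used to cut the dimension down to two.

The invariants are computed with the following familiar observation.

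\begin{lemma}\label{localize}
Let $A'\subset A\subset B$ be domains, and let $x\in A'$ be nonzero. If $A\subset A'[x^{-1}]$ and $xB\cap A'=xA'$, then $A=A'$.
\end{lemma}

\begin{proof}
If $a\in A$ and $x^na\in A'$ for some $n\ge1$, then $x^na\in xA'$, so $x^{n-1}a\in A'$.
\end{proof}

\subsection{Four Vectors}
Let $V=E^3\oplus E^{[q]}$, with elements $(v_1,v_2,v_3,w)$. Writing $[\ ,\ ]$ for the determinant, define the $SL_2$-invariants:
\[
x_1=[v_2,v_3]\,,\quad x_2=[v_3,v_1]\,,\quad x_3=[v_1,v_2]\,,\quad y_i=[v_i^{[q]},w]\quad(1\le i\le3)
\]
The identity $x_1v_1+x_2v_2+x_3v_3=0$ gives:
\begin{equation}\label{trinomial}
x_1^qy_1+x_2^qy_2+x_3^qy_3=0
\end{equation}

\begin{lemma}\label{four}
The ring $A=k[V]^{SL_2}$ is generated by the $x_i$ and $y_i$, subject only to the relation {\rm (\ref{trinomial})}.
\end{lemma}

\begin{proof}
Let $A'$ be the subring which these elements generate. Every orbit on which $x_3\ne0$ contains a point with $v_1=(1,0)$ and $v_2=(0,x_3)$. At such a point, with $v_3=(\alpha,\beta)$ and $w=(w_1,w_2)$, we have:
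\[
x_1=-x_3\alpha\,,\quad x_2=-\beta\,,\quad y_1=w_2\,,\quad y_2=-x_3^qw_1
\]
Therefore, $A\subset A'[x_3^{-1}]$ and $\dim A'=5$. Since the trinomial in (\ref{trinomial}) is irreducible, it generates all relations. In particular, $A'/x_3A'$ is a domain of dimension four.

At the points with $v_1=(1,0)$, $v_2=(\gamma,0)$ and $v_3=(0,\beta)$, we have $x_3=0$, while the functions $x_1=\gamma\beta$, $x_2=-\beta$, $y_1=w_2$ and $y_3=-\beta^qw_1$ are algebraically independent. So $x_3A'$ is the ideal of all elements of $A'$ which vanish at these points. Hence $x_3k[V]\cap A'=x_3A'$, and {\it Lemma\,\ref{localize}} applies.
\end{proof}

\begin{proposition}\label{realize}
Let $D$ be a $\Q$-divisor of positive degree on $\PP^1$ which is supported on three points, and assume that $qD$ is integral. Then $R(\PP^1,D)\cong k[V]^G$ for a linear action of $G=SL_2\times\G_m^3$ on $V$.
\end{proposition}

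\begin{proof}
Set $m_i=x_i^qy_i$, and identify $\PP^1$ with the line $m_1+m_2+m_3=0$ in $\PP^2$. We may assume that $qD=a_1P_1+a_2P_2+a_3P_3$, where $P_i$ is the point $m_i=0$ and $a=a_1+a_2+a_3$ is positive.

The torus $\G_m^4$ scales the four summands of $V$, which gives a $\Z^4$-grading of $A$. The Laurent monomial $\prod x_i^{\alpha_i}y_i^{\beta_i}$ has degree:
\[
\bigl(\,\alpha-\alpha_1+q\beta_1\,,\ \alpha-\alpha_2+q\beta_2\,,\ \alpha-\alpha_3+q\beta_3\,,\ \beta\,\bigr)\qquad\bigl(\alpha=\textstyle\sum\alpha_i\,,\ \beta=\sum\beta_i\bigr)
\]
Adding the first three entries, we see that this degree is zero if and only if $\beta=0$ and $\alpha_i=q\beta_i$ for each $i$. So the Laurent monomials of degree zero are the $\prod m_i^{c_i}$ with $\sum c_i=0$.

Choose integers $b_i\ge a_i/q$ such that the degree $\chi$ of $T=\prod x_i^{a_i}y_i^{b_i}$ is a primitive vector. To do this, take $b_1+b_2+b_3$ to be a large prime $\ell\ne p$, with $b_2$ large. If $\ell$ divides the first entry of $\chi$, replace $(b_1,b_2)$ by $(b_1+1,b_2-1)$. The kernel $S\subset\G_m^4$ of the character $\chi$ is then isomorphic to $\G_m^3$, and for $G=SL_2\times S$ we have $k[V]^G=\bigoplus_{n\in\Z}A_{n\chi}$.

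By {\it Lemma\,\ref{four}}, $A_{n\chi}$ is spanned by the monomials $T^n\prod m_i^{c_i}$ for which:
\[
c_1+c_2+c_3=0\,,\quad na_i+qc_i\ge0\,,\quad nb_i+c_i\ge0\quad(1\le i\le3)
\]
The first two conditions imply $n\ge0$, and then they imply the third. The functions $\prod m_i^{c_i}$ with $\sum c_i=0$ and $c_i\ge-\lfloor na_i/q\rfloor$ span $H^0(\PP^1,\lfloor nD\rfloor)$. Therefore, $k[V]^G=R(\PP^1,D)$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{counter}(a)]
Apply {\it Proposition\,\ref{realize}} to $D=q^{-1}(3P_3-P_1-P_2)$. If $1\le q'\le q/4$, then $\lfloor q'D\rfloor=-P_1-P_2$, so $H^1(\PP^1,\lfloor q'D\rfloor)\ne0$. The result follows from {\it Lemma\,\ref{not-tame}}, applied to $R^{(q')}\cong R(\PP^1,q'D)$.
\end{proof}

\subsection{Binary Cubics}
Assume that $p\ne2,3$, and let $\mathcal{C}$ be the $SL_2$-module of cubic forms on $E$. The classical covariants of the cubic are the following elements of $B=k[\mathcal{C}\oplus E]^{SL_2}$.
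\begin{align*}
F&=ax^3+3bx^2y+3cxy^2+dy^3\\
Q&=(ac-b^2)x^2+(ad-bc)xy+(bd-c^2)y^2\\
J&=\textstyle\frac13(F_xQ_y-F_yQ_x)\\
\Delta&=(ad-bc)^2-4(ac-b^2)(bd-c^2)
\end{align*}
Identify $k[\mathcal{C}\oplus E^{[q]}]$ with $k[a,b,c,d,x^q,y^q]$, so that $A=k[\mathcal{C}\oplus E^{[q]}]^{SL_2}$ is a subring of $B$. It contains $\Delta$ and the elements $f=F^q$, $g=Q^q$ and $j=J^q$.

\begin{lemma}\label{cubic}
The rings $B$ and $A$ have the following presentations.
\begin{itemize}
\item[{\bf (a)}] $B=k[F,Q,J,\Delta]$, with the single relation $J^2+4Q^3=\Delta F^2$.
\item[{\bf (b)}] $A=k[f,g,j,\Delta]$, with the single relation $j^2+4g^3=\Delta^qf^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is classical for $p=0$. In general, every orbit on which $F\ne0$ contains a point with $(x,y)=(1,0)$ and $b=0$. At such a point:
\[
F=a\,,\quad Q=ac\,,\quad J=a^2d\,,\quad\Delta=a^2d^2+4ac^3
\]
This gives the stated relation, and shows that $F,Q,J$ are algebraically independent and $B\subset k[F,F^{-1},Q,J]$. So $k[F,Q,J,\Delta]/(F)$ is a domain of dimension two. At the points with $(x,y)=(1,0)$ and $a=0$, we have $F=0$, while $Q=-b^2$ and $\Delta=4b^3d-3b^2c^2$ are algebraically independent. Part (a) now follows from {\it Lemma\,\ref{localize}}, as in the proof of {\it Lemma\,\ref{four}}.

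For part (b), let $A'=k[f,g,j,\Delta]$. Its one relation is the $q$-th power of the relation in part (a). The singular locus of this hypersurface is contained in the set $j=g=\Delta f=0$, which has codimension two. So $A'$ is normal. Since $A'\subset A\subset B$ and $B$ is integral over $A'$, it suffices to show that $\fr(A')=\fr(A)$.

The field $\fr(A')(F,Q)$ contains $J^2$ and $J^q$, and $q$ is odd. So this field equals $\fr(B)$, and $[\fr(B):\fr(A')]\le q^2$. On the other hand, let $K=k(a,b,c,d)$. Since $J\ne0$, the field $K(x,y)$ is separable algebraic over $K(F,Q)$. Therefore, $F$ and $Q$ generate $K(x,y)$ over $K(x^q,y^q)$. This extension has degree $q^2$, and $K(x^q,y^q)$ contains $A$. Hence $[\fr(B):\fr(A)]\ge q^2$, which gives $\fr(A')=\fr(A)$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{counter}(b)]
Choose positive integers $\alpha,\beta$ with $3\beta-q\alpha=1$, and set $n=2\beta-1$. Let $\G_m$ act on $V=\mathcal{C}\oplus E^{[q]}$ with weight $\alpha$ on $\mathcal{C}$ and weight $-\beta$ on $E^{[q]}$. The weights of $f,g,j,\Delta$ are then $-1$, $2n$, $3n$, $4\alpha$, respectively. By {\it Lemma\,\ref{cubic}(b)}, the ring $R=k[V]^{SL_2\times\G_m}$ is generated by:
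\[
X=jf^{3n}\,,\quad Y=gf^{2n}\,,\quad Z=\Delta f^{4\alpha}
\]
Here $X$ and $Y$ are algebraically independent. Since $4\alpha q=6n+2$, we have $X^2+4Y^3=Z^q$. Rescaling the generators gives the stated presentation of $R$.

Give $X,Y,Z$ the degrees $3q,2q,6$. The largest degree in which $H^2_{R_+}(R)$ is nonzero equals $6q-(3q+2q+6)=q-6$; see \cite{GW.78}. So {\it Lemma\,\ref{not-tame}} applies when $q\ge7$.
\end{proof}

The untwisted case $q=1$ shows that the hypothesis on the null cone is needed for the second statement of {\it Theorem\,\ref{small}(a)}, even in characteristic zero.

\begin{example}{\rm
Let $k=\C$, and let $\G_m$ act on $V=\mathcal{C}\oplus E$ with weight $-1$ on $\mathcal{C}$ and weight $2$ on $E$. The weights of $F,Q,J,\Delta$ are $5,2,3,-4$. Setting $\Delta=1$ identifies $R=k[V]^{SL_2\times\G_m}$ with the ring of invariants of the automorphism
\[
(F,Q,J)\mapsto(iF,-Q,-iJ)\quad{\rm of}\quad k[F,Q,J]/(J^2+4Q^3-F^2)
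\]
The substitution $F=u^3+v^3$, $J=u^3-v^3$, $Q=uv$ identifies this hypersurface with $k[u^3,v^3,uv]$, and the automorphism is induced by $(u,v)\mapsto(-iv,-iu)$. So $R\cong k[u,v]^{\Gamma}$, where $\Gamma\subset SL_2(\C)$ is the binary dihedral group of order $12$. This is the singularity $D_5$, which is not a cyclic quotient. In particular, the example contradicts Conjecture 3.1 of \cite{Popov.07}, which predicts a cyclic $\Gamma$ whenever $G$ is connected. Since its ingredients are classical, we make no claim of priority for it.}
\end{example}

The proof of {\it Theorem\,\ref{main}} shows that the Demazure divisor of a two-dimensional reductive quotient has at most three special points whose order is not a power of $p$. It does not limit the number of the remaining special points, and all of our examples have at most three special points in total.

\begin{question}
Assume that $p>0$. Do there exist a reductive group $G$ and a $G$-module $V$ such that $k[V]^G\cong R(\PP^1,D)$, where $D$ has four or more special points?
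\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Beauville.10} A. Beauville, \emph{Finite subgroups of $PGL_2(K)$}, Contemp. Math. \textbf{522} (2010), 23--29.

\bibitem{Demazure.88} M. Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours, vol.~37, Hermann, Paris, 1988, 35--68.

\bibitem{GW.78} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{Gurjar.91} R. V. Gurjar, \emph{On a conjecture of C. T. C. Wall}, J. Math. Kyoto Univ. \textbf{31} (1991), 1121--1124.

\bibitem{GKR.08} R. V. Gurjar, M. Koras and P. Russell, \emph{Two dimensional quotients of $\C^n$ by a reductive group}, Electron. Res. Announc. Math. Sci. \textbf{15} (2008), 62--64.

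\bibitem{GS.85} R. V. Gurjar and A. R. Shastri, \emph{A topological characterization of $\C^2/G$}, J. Math. Kyoto Univ. \textbf{25} (1985), 767--773.

\bibitem{Haboush.75} W. J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

\bibitem{Hashimoto.01} M. Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. \textbf{236} (2001), 605--623.

\bibitem{Hesselink.79} W. H. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. \textbf{55} (1979), 141--163.

\bibitem{Hoskins.14} V. Hoskins, \emph{Stratifications associated to reductive group actions on affine spaces}, Q. J. Math. \textbf{65} (2014), 1011--1047.

\bibitem{Kempf.78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Kempf.80} G. R. Kempf, \emph{Some quotient surfaces are smooth}, Michigan Math. J. \textbf{27} (1980), 295--299.

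\bibitem{Kirwan.84} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes, vol.~31, Princeton Univ. Press, 1984.

\bibitem{Kumar.93} S. Kumar, \emph{Finiteness of local fundamental groups for quotients of affine varieties under reductive groups}, Comment. Math. Helv. \textbf{68} (1993), 209--215.

\bibitem{LMM.25} C. Liedtke, G. Martin and Y. Matsumoto, \emph{Linearly reductive quotient singularities}, Ast\'erisque \textbf{461} (2025), 21--74; arXiv:2102.01067.

\bibitem{Miyanishi.86} M. Miyanishi, \emph{Normal affine subalgebras of a polynomial ring}, Algebraic and Topological Theories, Kinokuniya, Tokyo, 1986, 37--51.

\bibitem{Nagata.65} M. Nagata, \emph{Lectures on the fourteenth problem of Hilbert}, Tata Institute of Fundamental Research, Bombay, 1965.

\bibitem{Ness.84} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

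\bibitem{Popov.07} V. L. Popov, \emph{Problems for the problem session of Workshop ``Affine Algebraic Geometry'', Oberwolfach, January 7--14, 2007}, arXiv:math/0702533.

\bibitem{RR.84} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Wall.87} C. T. C. Wall, \emph{Functions on quotient singularities}, Philos. Trans. Roy. Soc. London Ser. A \textbf{324} (1987), 1--45.

\bibitem{Watanabe.81} K. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
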